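\documentclass{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PP{{\bf P}}
\def\NN{{\bf N}}
\def\ZZ{{\bf Z}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\chara}{\operatorname{char}}

\begin{document}

\title{Koszul toric rings with no Gr\"obner basis of quadrics in any coordinate system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Koszul toric ring need not be G-quadratic. Over every field of characteristic different from $2$ we exhibit a projective toric surface which is a complete intersection of quadrics and whose ideal has no quadratic Gr\"obner basis, for any system of coordinates and any term order. In characteristic $2$ the opposite happens: every toric complete intersection of quadrics is G-quadratic.
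\end{abstract}

\maketitle

\section{Introduction}

We answer two questions on Gr\"obner bases of toric ideals:
\begin{itemize}
\item[(1)] Does the ideal of every Koszul toric ring acquire a Gr\"obner basis of quadrics after a suitable linear change of coordinates?
\item[(2)] Over which fields does this hold for all the toric complete intersections of quadrics?
\end{itemize}

The answer to (1) is negative, and the fields in (2) are exactly those of characteristic $2$. Let us recall the context. A standard graded algebra over a field $K$ is called G-quadratic if its defining ideal has a Gr\"obner basis of quadrics for some system of coordinates and some term order. G-quadratic algebras are Koszul and, by a theorem of Tate \cite{T}, so are complete intersections of quadrics. Eisenbud, Reeves and Totaro \cite[Section 6]{ERT} proved by a count of parameters that a general complete intersection of sufficiently many quadrics is not G-quadratic. Other Koszul algebras that are not G-quadratic are given in \cite{Co, DA}. The obstruction in \cite{ERT} is the lack of quadrics of low rank. A quadratic toric ideal, however, is generated by quadrics of rank at most $4$.

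For toric rings the known negative results refer to the toric coordinates. Roos and Sturmfels \cite{RS} and Ohsugi and Hibi \cite{OH} found Koszul toric rings with no quadratic Gr\"obner basis in those coordinates. The recent counterexamples to the Gr\"obner version of White's conjecture \cite{BCLLM, DFMR} also concern the toric coordinates. A change of coordinates can make a difference, see Example \ref{small}. Question (1) has been asked explicitly for the pinched Veronese, which is Koszul by Caviglia's theorem \cite{Ca}, in \cite[Question 2.15]{CDR}; see \cite{B} for recent work on that ring. We do not decide that particular case. To the best of our knowledge, the literature contains no Koszul toric ring that has been shown not to be G-quadratic.

In Section \ref{two} we prove that in characteristic $2$ all the toric complete intersections of quadrics are G-quadratic, see Theorem \ref{chartwo}. In Section \ref{surface} we consider the rings
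$$R_N=K[\,T_0T_1^{e},\ T_0T_2^{e}\ :\ e=-1,1,3,7,\dots,2^{N+1}-1\,].$$
The ring $R_N$ is the coordinate ring of a toric surface in $\PP^{2N+3}$ cut out by $2N+1$ quadrics. We show in Theorem \ref{main} that it is not G-quadratic if $\chara K\neq 2$ and $N\geq 24$. The proof uses no machine computation. Together the two results answer (2) in every dimension, see Theorem \ref{summary}. In particular $R_{24}$ is Koszul over every field and G-quadratic only in characteristic $2$. Section \ref{examples} contains explicit Gr\"obner bases for small $N$ and in characteristic $2$.

\section{Notation and preliminaries}\label{prelim}

Let $S$ be a standard graded polynomial ring over a field $K$. We write $\langle\cdots\rangle$ for the $K$-linear span and $(\cdots)$ for the generated ideal. A system of coordinates is a basis of $S_1$. Once such a basis and a term order have been fixed, the words variable and monomial refer to that basis, and $\ini(h)$ denotes the initial monomial of $h\neq 0$. For a subspace $E$ of $S_1$ or $S_2$ we set
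$$\ini(E)=\{\ini(h): 0\neq h\in E\}.$$
This is a set of exactly $\dim E$ monomials. We refer to \cite[Chap.15]{E} for generalities. The next two lemmas are standard.

\begin{lemma}\label{linear}
Fix coordinates and a term order, and let $W$ be a subspace of $S_1$.
\begin{itemize}
\item[(1)] One can change the coordinates so that $W$ is spanned by variables, without changing the exponent vector of the initial monomial of any polynomial.
\item[(2)] If $0\neq h\in (W)$, then $\ini(h)$ is divisible by a variable in $\ini(W)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a basis of $W$ whose elements have distinct initial variables. Use each of these elements as a coordinate in place of its initial variable, and keep the same order on exponent vectors. A monomial in the new coordinates is a non-zero multiple of the corresponding old monomial plus smaller terms. This proves (1). In the new coordinates (2) is clear.
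\end{proof}

\begin{lemma}\label{coprime}
Let $I\subset S$ be generated by a regular sequence of quadrics $q_1,\dots,q_c$ and set $Q=\langle q_1,\dots,q_c\rangle$.
\begin{itemize}
\item[(1)] For given coordinates and term order, $I$ has a Gr\"obner basis of quadrics if and only if the monomials in $\ini(Q)$ are pairwise coprime.
\item[(2)] Let $u_1,\dots,u_d,x_1,\dots,x_c$ be a basis of $S_1$ such that
$$q_i\equiv x_i^2 \mod (u_1,\dots,u_d,x_1,\dots,x_{i-1})$$
for every $i$. Then $q_1,\dots,q_c$ is a Gr\"obner basis of $I$ for the revlex order with $u_1<\dots<u_d<x_1<\dots<x_c$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If the $c$ monomials in $\ini(Q)$ generate the initial ideal of $I$, which has codimension $c$, then they are pairwise coprime. The converse is Buchberger's criterion. For (2) observe that $\ini(q_i)=x_i^2$.
\end{proof}

By a configuration we mean a finite non-empty set $A\subset \ZZ^m$ contained in an affine hyperplane that misses the origin. The toric ring $K[A]$ is the semigroup ring of $\NN A$. It is standard graded and its Krull dimension is the rank of $\ZZ A$. The toric ideal $I_A$ is the kernel of the natural map $K[t_a:a\in A]\to K[A]$, and the $t_a$ are the toric coordinates.

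A partition $A=A_1\sqcup A_2$ is a \emph{gluing} if $\ZZ A_1\cap \ZZ A_2=\ZZ b$ for some non-zero $b\in \NN A_1\cap \NN A_2$. In that case
\begin{equation}\label{dimglue}
\dim K[A]=\dim K[A_1]+\dim K[A_2]-1.
\end{equation}
We need the following results. Part (1) is due to Rosales \cite{R} and part (2) to Fischer, Morris and Shapiro \cite{FMS}.

\begin{theorem}\label{gluing}
Let $A$ be a configuration.
\begin{itemize}
\item[(1)] If $A=A_1\sqcup A_2$ is a gluing, then $I_A$ is generated by $I_{A_1}$, $I_{A_2}$ and $m_1-m_2$, where $m_i$ is a monomial of multidegree $b$ in the variables $t_a$ with $a\in A_i$.
\item[(2)] If $K[A]$ is a complete intersection and $I_A\neq 0$, then there is a gluing $A=A_1\sqcup A_2$ such that $K[A_1]$ and $K[A_2]$ are complete intersections.
\end{itemize}
\end{theorem}

\begin{remark}\label{quadglue}
In the situation of (2), minimal generators of $I_{A_1}$ and $I_{A_2}$ together with $m_1-m_2$ generate $I_A$ minimally, because by (\ref{dimglue}) their number is the codimension of $I_A$. Hence, if $I_A$ is generated by quadrics, then so are $I_{A_1}$ and $I_{A_2}$, and $m_1,m_2$ have degree $2$. Here the zero ideal counts as a complete intersection of quadrics.
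\end{remark}

\section{Toric complete intersections that are G-quadratic}\label{two}

For curves no change of coordinates is needed, whatever the field is. This is an immediate consequence of Theorem \ref{gluing}.

\begin{proposition}\label{curves}
Let $K[A]$ be a complete intersection of quadrics of Krull dimension at most $2$. Then $I_A$ has a Gr\"obner basis of quadrics in the toric coordinates, with respect to a lex order.
\end{proposition}

\begin{proof}
We use induction on $|A|$ and may assume $I_A\neq 0$. Take a gluing as in Remark \ref{quadglue}. By (\ref{dimglue}) one of the two parts, say $A_2$, has rank $1$ and so it is a single point $a$. Then $m_2=t_a^2$. Extend the lex order given by induction for $A_1$ by declaring $t_a$ to be the largest variable, and apply Lemma \ref{coprime}(1).
\end{proof}

In characteristic $2$ we use coordinates adapted to the identity of the torus. Denote by $H_A$ the space spanned by the differences $t_a-t_{a'}$ with $a,a'\in A$, that is, the space of the linear forms vanishing at $(1,\dots,1)$.

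\begin{lemma}\label{triangular}
Assume $\chara K=2$. Let $K[A]$ be a complete intersection of $c$ quadrics, of dimension $d$. Then there are a basis $u_1,\dots,u_{d-1},x_1,\dots,x_c$ of $H_A$ and quadrics $q_1,\dots,q_c$ generating $I_A$ such that
$$q_i\equiv x_i^2 \mod (u_1,\dots,u_{d-1},x_1,\dots,x_{i-1})$$
for every $i$.
\end{lemma}

\begin{proof}
We argue by induction on $|A|$. If $c=0$, then any basis of $H_A$ works. Otherwise take a gluing as in Remark \ref{quadglue} and apply the induction to $A_1$ and $A_2$. By (\ref{dimglue}) the two parts provide in total $d-1$ forms $u_j$ and $c-1$ pairs $(x_i,q_i)$. We list the pairs of $A_1$ first and then those of $A_2$. The required congruences hold for $i<c$.

Pick $a_1\in A_1$ and $a_2\in A_2$, and set $x_c=t_{a_1}-t_{a_2}$ and $q_c=m_1-m_2$. We have $H_A=H_{A_1}\oplus H_{A_2}\oplus \langle x_c\rangle$. Modulo $(H_{A_1},H_{A_2})$ all the variables of $A_i$ are equal to $t_{a_i}$. Hence
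$$q_c\equiv t_{a_1}^2-t_{a_2}^2=x_c^2 \mod (H_{A_1},H_{A_2}),$$
where the last equality uses $\chara K=2$.
\end{proof}

Any toric variable $u_d$ completes the basis of Lemma \ref{triangular} to a system of coordinates. So Lemma \ref{coprime}(2) gives:

\begin{theorem}\label{chartwo}
Assume $\chara K=2$. Every toric complete intersection of $c$ quadrics is G-quadratic. More precisely, in suitable coordinates its revlex initial ideal is $(x_1^2,\dots,x_c^2)$.
\end{theorem}

\section{Toric surfaces that are not G-quadratic}\label{surface}

\begin{definition}\label{defR}
For $N\geq 1$ set $E_N=\{-1\}\cup\{2^k-1: 1\leq k\leq N+1\}$ and
$$A_N=\{(1,e,0),\ (1,0,e)\ :\ e\in E_N\},\qquad R_N=K[A_N].$$
We denote the toric variables of $(1,-1,0)$ and $(1,2^{N+1-j}-1,0)$ by $z_1$ and $y_{1j}$, and those of $(1,0,-1)$ and $(1,0,2^{N+1-j}-1)$ by $z_2$ and $y_{2j}$. Here $0\leq j\leq N$.
\end{definition}

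\begin{lemma}\label{equations}
The ring $R_N$ is a complete intersection of dimension $3$ defined by the $2N+1$ quadrics
$$
\begin{array}{ll}
f_{sj}=y_{sj}^2-z_s\,y_{s,j-1} & \mbox{ with } s=1,2 \mbox{ and } j=1,\dots,N,\\[2pt]
g=z_1y_{1N}-z_2y_{2N}.
\end{array}
$$
\end{lemma}

\begin{proof}
Let us identify the variables with the corresponding vectors. For $1\leq j\leq N$ the group generated by $z_1,y_{10},\dots,y_{1,j-1}$ has basis $z_1$, $(0,2^{N+2-j},0)$. Since $y_{1j}=z_1+(0,2^{N+1-j},0)$, that group meets $\ZZ y_{1j}$ in the multiples of $2y_{1j}=z_1+y_{1,j-1}$. So adjoining $y_{1j}$ is a gluing, with binomial $f_{1j}$. The same holds for $s=2$.

The two halves of $A_N$ generate the groups $\{(k,e,0): k\equiv e \bmod 2\}$ and $\{(k,0,e): k\equiv e \bmod 2\}$. These meet in the multiples of $(2,0,0)=z_1+y_{1N}=z_2+y_{2N}$. This is again a gluing, with binomial $g$. By Theorem \ref{gluing}(1) the given quadrics generate $I_{A_N}$. There are $2N+4$ variables and $A_N$ has rank $3$, so they form a regular sequence.
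\end{proof}

To show that these quadrics never span a space with pairwise coprime initial monomials we proceed as follows:
\begin{itemize}
\item[(1)] Modulo $z_1,z_2$ the $f_{sj}$ become squares of independent linear forms. We show that the initial monomials of most of these squares cannot be obtained from the other squares.
\item[(2)] We deduce that for each $s$ there is a $j$ such that $\ini(y_{sj})^2$ is the initial monomial of a quadric of the ideal, and every such quadric involves $f_{sj}$.
\item[(3)] We check that this leaves too few variables for the initial monomials of the equations that follow those two, together with $g$.
\end{itemize}

\begin{definition}
Fix coordinates and a term order, and let $v_1,\dots,v_r$ be linearly independent linear forms. We say that the index $j$ is \emph{isolated} if
$$\ini(v_j)^2\not\in \ini\langle v_i^2: i\neq j\rangle.$$
\end{definition}

If $j$ is isolated, then $\ini(v_j)\neq \ini(v_i)$ for every $i\neq j$. Step (1) is the following lemma. As in \cite[Section 6]{ERT}, we use the fact that a quadric with a small initial monomial vanishes when the small variables are set to zero.

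\begin{lemma}\label{diagonal}
Assume $\chara K\neq 2$. Let $v_1,\dots,v_r$ be linearly independent linear forms and set $D=\langle v_1^2,\dots,v_r^2\rangle$. If $\ini(D)$ contains $r-1$ pairwise coprime monomials, then all but at most $8$ indices are isolated.
\end{lemma}

\begin{proof}
By Lemma \ref{linear}(1) we may assume that $\langle v_1,\dots,v_r\rangle$ is spanned by variables $x_1<\dots<x_r$. For $k=1,\dots,r+1$ let $\rho_k$ be the substitution that sends $x_1,\dots,x_{k-1}$ to $0$. For $k\leq r$ the smallest quadratic monomial in $x_k,\dots,x_r$ is $x_k^2$. Hence for $0\neq h\in D$ we have:
\begin{equation}\label{rho}
\begin{array}{l}
\mbox{if } \ini(h)<x_k^2, \mbox{ then } \rho_k(h)=0,\\
\mbox{if } \ini(h)=x_k^2, \mbox{ then } \rho_k(h) \mbox{ is a non-zero multiple of } x_k^2.
\end{array}
\end{equation}
Set
$$\epsilon_k=\dim \rho_k(D)-(r-k+1).$$
The forms $\rho_k(v_j)$ span $\langle x_k,\dots,x_r\rangle$, and the squares of the elements of a basis are independent. So $\epsilon_k\geq 0$. Moreover $\epsilon_1=\epsilon_{r+1}=0$.

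The given $r-1$ coprime monomials involve only $x_1,\dots,x_r$. So either they are all squares, or $r-2$ of them are squares and the last is the product of the two remaining variables. In both cases at least $k-2$ of them involve only $x_1,\dots,x_{k-1}$. By (\ref{rho}) the kernel of $\rho_k$ on $D$ has dimension at least $k-2$, that is, $\epsilon_k\leq 1$. Furthermore
\begin{equation}\label{twomissing}
x_k^2\not\in \ini(D) \mbox{ for at most two values of } k.
\end{equation}
If $x_k^2\in \ini(D)$, then $x_k^2\in\rho_k(D)$ and so $\epsilon_{k+1}\leq \epsilon_k$. Thus the sequence $\epsilon_1,\dots,\epsilon_{r+1}$ starts with $0$, takes values in $\{0,1\}$ and goes up at most twice. It follows that
\begin{equation}\label{twodrops}
(\epsilon_k,\epsilon_{k+1})=(1,0) \mbox{ for at most two values of } k.
\end{equation}
Set $J_k=\{j:\ini(v_j)=x_k\}$.
\medskip

\noindent{\bf Claim.} If $x_k^2\in \ini\langle v_j^2: j\not\in J_k\rangle$, then $(\epsilon_k,\epsilon_{k+1})=(1,0)$.
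\medskip

Indeed, by (\ref{rho}) we can write
\begin{equation}\label{relation}
x_k^2=\sum_j c_j\,\rho_k(v_j)^2,
\end{equation}
where the forms $\rho_k(v_j)$ that occur are not multiples of $x_k$. Complete $b_1=x_k$ to a basis $b_1,\dots,b_p$ of $\langle x_k,\dots,x_r\rangle$ by using some of $\rho_k(v_1),\dots,\rho_k(v_r)$. All the $b_i^2$ belong to $\rho_k(D)$. Some form $w=\sum w_ib_i$ occurring on the right hand side of (\ref{relation}) has $w_1\neq 0$, and then it has at least two non-zero coordinates. Since $\chara K\neq 2$, the quadrics $b_1^2,\dots,b_p^2,w^2$ are independent. Hence $\epsilon_k=1$ and these quadrics are a basis of $\rho_k(D)$.

Suppose that $w$ has at least three non-zero coordinates. Let $\ell=\sum \ell_ib_i$ be a non-zero form with $\ell^2\in \rho_k(D)$. Then there is $\lambda\in K$ such that $\ell_i\ell_{i'}=\lambda w_iw_{i'}$ for all $i\neq i'$. If $\lambda=0$, then $\ell$ is a multiple of some $b_i$. If $\lambda\neq 0$, then $\ell$ and $w$ have the same support. For distinct $i,i',i''$ in that support we get $\ell_i/\ell_{i'}=\ell_i\ell_{i''}/\ell_{i'}\ell_{i''}=w_i/w_{i'}$, so that $\ell$ is a multiple of $w$. Therefore (\ref{relation}) says that $b_1^2\in\langle b_2^2,\dots,b_p^2,w^2\rangle$, which is false.

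Hence $w\in \langle b_1,b_i\rangle$ for some $i>1$. Setting $b_1=x_k=0$ we see that $\rho_{k+1}(D)$ is spanned by the images of $b_2^2,\dots,b_p^2$. So $\epsilon_{k+1}=0$ and the claim is proved.
\medskip

Let $a$ be the number of the $k$ with $J_k=\emptyset$. Let $a'$ be the number of the $k$ such that $J_k$ consists of a single index and that index is not isolated. For each of these $a+a'$ values of $k$, either $x_k^2\not\in\ini(D)$ or the claim applies. By (\ref{twomissing}) and (\ref{twodrops}) we have $a+a'\leq 4$. Since $\sum_k|J_k|=r$, the sum of the numbers $|J_k|-1$ over the $k$ with $|J_k|\geq 2$ is $a$. So those sets $J_k$ contain at most $2a$ indices altogether. The number of the indices that are not isolated is then at most $2a+a'\leq 8$.
\end{proof}

We can now carry out steps (2) and (3). Additional variables play no role in the argument, and we allow them in order to cover all dimensions.

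\begin{theorem}\label{main}
Assume $\chara K\neq 2$ and $N\geq 24$. Then $R_N$ is not G-quadratic, and no standard graded polynomial extension of $R_N$ is G-quadratic.
\end{theorem}

\begin{proof}
Let $S$ be a polynomial ring in the $z_s$, the $y_{sj}$ and possibly other variables. Set $\Gamma=\{1,2\}\times\{1,\dots,N\}$ and
$$Q=\langle g,\ f_\alpha : \alpha\in \Gamma\rangle.$$
Suppose that $S/(Q)$ is G-quadratic. By Lemma \ref{coprime}(1) there are coordinates and a term order such that the $2N+1$ monomials in $\ini(Q)$ are pairwise coprime. From now on variables and monomials refer to these coordinates, while the $z_s$ and the $y_{sj}$ are just linear forms.

By Lemma \ref{linear}(1) we may assume that $Z=\langle z_1,z_2\rangle$ is spanned by two variables, which we call the $Z$-variables. Let $V$ be the span of the other variables and write
$$y_{sj}=v_{sj}+\ell_{sj}\qquad \mbox{with } v_{sj}\in V \mbox{ and } \ell_{sj}\in Z.$$
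The $v_{sj}$ are linearly independent. Put $x_{sj}=\ini(v_{sj})$. Decompose every quadric as $h=h^{(0)}+h^{(1)}+h^{(2)}$ according to the degree in the $Z$-variables. Then
\begin{equation}\label{parts}
g^{(0)}=0,\qquad f_{sj}^{(0)}=v_{sj}^2,\qquad f_{sj}^{(1)}=2\ell_{sj}v_{sj}-z_sv_{s,j-1}.
\end{equation}
In particular $h\mapsto h^{(0)}$ maps $Q$ onto $D=\langle v_\alpha^2:\alpha\in\Gamma\rangle$ with kernel $\langle g\rangle$. Note also that $\ini(h)=\ini(h^{(0)})$ whenever $\ini(h)$ involves no $Z$-variable.
\medskip

\noindent{\bf Step} 1) At most two monomials of $\ini(Q)$ involve a $Z$-variable. So there is a subspace $Q'\subset Q$ of dimension $2N-1$ such that no monomial of $\ini(Q')$ involves a $Z$-variable. The image $D'$ of $Q'$ in $D$ satisfies $\ini(D')=\ini(Q')$. Thus $D'$ is a hyperplane of $D$, and Lemma \ref{diagonal} applies to the forms $v_\alpha$ with $\alpha\in\Gamma$. At most $8$ elements of $\Gamma$ are not isolated.

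Among the indices $\beta\in\Gamma$ with $v_\beta^2\not\in D'$ choose one for which $x_\beta$ is smallest. Let $\alpha\neq \beta$ be isolated. There is $c_\alpha\in K$ such that $v_\alpha^2-c_\alpha v_\beta^2\in D'$. If $c_\alpha\neq 0$, then $v_\alpha^2\not\in D'$, and so $x_\alpha\geq x_\beta$; the inequality is strict because $\alpha$ is isolated. In any case the initial monomial of $v_\alpha^2-c_\alpha v_\beta^2$ is $x_\alpha^2$. Lifting this element to $Q'$ we find $d_\alpha\in K$ such that
\begin{equation}\label{halpha}
h_\alpha=f_\alpha-c_\alpha f_\beta-d_\alpha g \quad\mbox{ satisfies }\quad \ini(h_\alpha)=x_\alpha^2.
\end{equation}

\noindent{\bf Step} 2) Set $M=\langle f_\beta^{(1)},g^{(1)}\rangle$. The set $\ini(M)$ has at most two elements, and each of them is the product of a $Z$-variable and a variable in $V$. Call $\alpha\in\Gamma$ \emph{good} if $\alpha$ is isolated, $\alpha\neq\beta$ and $x_\alpha$ divides no monomial of $\ini(M)$. Distinct isolated indices have distinct $x_\alpha$. Hence at most $8+1+2=11$ elements of $\Gamma$ are not good. As $N\geq 24$, the set $\{1,\dots,N\}$ contains $12$ disjoint pairs of consecutive integers. So for $s=1,2$ we can choose $j_s\geq 2$ such that $(s,j_s-1)$ and $\alpha_s=(s,j_s)$ are both good. We claim that
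\begin{equation}\label{exact}
\ini(y_{\alpha_s})=x_{\alpha_s}\qquad \mbox{for } s=1,2.
\end{equation}

Write $\alpha=(s,j_s)$ and $\alpha'=(s,j_s-1)$. If (\ref{exact}) fails, then $\ell_\alpha\neq 0$ and $\ini(\ell_\alpha)>x_\alpha$. Since $2\neq 0$, the two summands of $f_\alpha^{(1)}$ in (\ref{parts}) are non-zero. Their initial monomials $\ini(\ell_\alpha)x_\alpha$ and $\ini(z_s)x_{\alpha'}$ are different, because $x_\alpha\neq x_{\alpha'}$. So $m=\ini(f_\alpha^{(1)})$ is the larger of the two, and $m>x_\alpha^2$. By (\ref{halpha}) every monomial occurring in $h_\alpha^{(1)}$ is smaller than $m$. Therefore $m$ is the initial monomial of
$$f_\alpha^{(1)}-h_\alpha^{(1)}=c_\alpha f_\beta^{(1)}+d_\alpha g^{(1)}\in M.$$
But $m$ is divisible by $x_\alpha$ or by $x_{\alpha'}$, and $\alpha,\alpha'$ are good. This contradiction proves (\ref{exact}).
\medskip

\noindent{\bf Step} 3) Consider the spaces
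$$W=\langle y_{sj}: s=1,2,\ j_s\leq j\leq N\rangle,\qquad P=\langle g,\ f_{sj}: s=1,2,\ j_s<j\leq N\rangle.$$
The equations in Lemma \ref{equations} show that $P\subset (W)$, and $\dim P=\dim W-1$. By Lemma \ref{linear}(2) every monomial of $\ini(P)$ is divisible by a variable in $\ini(W)$. These monomials belong to $\ini(Q)$ and so they are pairwise coprime. Hence at most one variable in $\ini(W)$ divides none of them.

By (\ref{exact}) the two distinct variables $x_{\alpha_1}$ and $x_{\alpha_2}$ belong to $\ini(W)$. So for some $\alpha\in\{\alpha_1,\alpha_2\}$ there is $h\in P$ such that $x_\alpha$ divides $\ini(h)$. By (\ref{halpha}) and coprimality, the only monomial of $\ini(Q)$ divisible by $x_\alpha$ is $x_\alpha^2$. Thus
$$x_\alpha^2=\ini(h)=\ini(h^{(0)}).$$
But $f_\alpha$ is not among the generators of $P$, so $h^{(0)}$ is a linear combination of squares $v_\gamma^2$ with $\gamma\in\Gamma\setminus\{\alpha\}$. This is impossible, since $\alpha$ is isolated.
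\end{proof}

A polynomial extension of a toric ring is toric, and $R_N$ is Koszul by Lemma \ref{equations} and Tate's theorem. Combining Proposition \ref{curves} with Theorems \ref{chartwo} and \ref{main} we obtain the answers to the questions of the introduction.

\begin{theorem}\label{summary}
Let $K$ be a field.
\begin{itemize}
\item[(1)] For $N\geq 24$ the toric ring $R_N$ is Koszul, and it is G-quadratic if and only if $\chara K=2$.
\item[(2)] Let $d$ be a positive integer. All the $d$-dimensional toric complete intersections of quadrics over $K$ are G-quadratic if and only if $d\leq 2$ or $\chara K=2$.
\end{itemize}
\end{theorem}

\section{Examples}\label{examples}

In the toric coordinates the ideal of $R_N$ has no Gr\"obner basis of quadrics, for any $N\geq 1$ and any field. Indeed $\ini(g)=z_sy_{sN}$ for some $s$, and this monomial has a variable in common with both terms of $f_{sN}$. The next two examples show that this says little about the other coordinate systems.

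\begin{example}\label{small}
The rings $R_1$ and $R_2$ are G-quadratic over every field. For $N=1$ set $u=y_{10}-2y_{11}+z_1$. Then
$$f_{11}=(y_{11}-z_1)^2-z_1u,\qquad g=z_1^2+z_1(y_{11}-z_1)-z_2y_{21}.$$
So Lemma \ref{coprime}(2) applies to $f_{11},g,f_{21}$ and the coordinates
$$y_{20}<z_2<u<y_{11}-z_1<z_1<y_{21}.$$
For $N=2$ set $u=y_{10}+2y_{11}+z_1$. Then
$$
\begin{array}{l}
f_{11}=(y_{11}+z_1)^2-z_1u,\\
f_{12}+2g=(y_{12}+z_1)^2-z_1(y_{11}+z_1)-2z_2y_{22},\\
-g=z_1^2-z_1(y_{12}+z_1)+z_2y_{22}.
\end{array}
$$
Lemma \ref{coprime}(2) applies to these three quadrics, followed by $f_{21},f_{22}$, and the coordinates
$$y_{20}<z_2<u<y_{11}+z_1<y_{12}+z_1<z_1<y_{21}<y_{22}.$$
\end{example}

\begin{example}
Let $\chara K=2$ and let $N$ be arbitrary. Setting $w_{sj}=y_{sj}+z_s$ we have
$$f_{sj}=w_{sj}^2+z_sw_{s,j-1},\qquad g=(z_1+z_2)^2+z_1w_{1N}+z_2w_{2N}.$$
Hence the equations of Lemma \ref{equations} are a Gr\"obner basis for the revlex order with
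$$z_1<w_{10}<w_{20}<w_{11}<w_{21}<\dots<w_{1N}<w_{2N}<z_1+z_2.$$
\end{example}

\begin{remark}
\begin{itemize}
\item[(1)] We have not tried to optimize the bound $N\geq 24$. By Example \ref{small} some lower bound is necessary.
\item[(2)] Like every complete intersection of quadrics, $R_N$ is the quotient of a G-quadratic algebra by a regular sequence of linear forms. This observation is due to Caviglia, see \cite[Section 2]{CDR}. By Theorem \ref{main}, for $N\geq 24$ and $\chara K\neq 2$ that algebra cannot be a polynomial extension of $R_N$.
\item[(3)] For $N\geq 2$ the ring $R_N$ is not normal, since $(1,5,0)$ lies in the group and in the cone generated by $A_N$ but not in $\NN A_N$. Our results do not decide question (1) of the introduction for normal toric rings. In characteristic $2$ they decide it only for complete intersections.
\end{itemize}
\end{remark}

\end{document}
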